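\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsfonts,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\low}{\underline{\omega}}
\newcommand{\upp}{\overline{\omega}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title[Relative growth rates of undistorted subgroups]{Existence and non-existence of relative growth rates of undistorted subgroups}
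\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the relative exponential growth rate of an undistorted subgroup need not exist, which answers a question of Schesler. It already fails to exist for a direct factor of a finitely presented metabelian linear group, where the oscillation is caused by the Frobenius endomorphism.
We then determine which finitely generated linear groups over global fields have a relative growth rate in every group in which they are undistorted. They are exactly those whose normal unipotent subgroups have subexponential relative growth.
In particular no polycyclic group of exponential growth has this property. In contrast, we show that free metabelian groups and lamplighter groups over $\Z^d$, $d\geq 2$, do have it.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group with a finite generating set $X$ and word length $\abs{\cdot}_X$. For a subgroup $H\leq G$ we write
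\[
B^X_H(n)=\{h\in H : \abs{h}_X\leq n\}\quad\text{and}\quad \beta^X_H(n)=\abs{B^X_H(n)},
\]
and we consider the lower and upper growth rates
\[
\low_X(H)=\liminf_{n\to\infty}\sqrt[n]{\beta^X_H(n)}\quad\text{and}\quad
\upp_X(H)=\limsup_{n\to\infty}\sqrt[n]{\beta^X_H(n)}.
\]
If they agree, we say that the \emph{relative growth rate} of $H$ exists with respect to $X$. If $\upp_X(H)=1$, a condition that is independent of $X$, we say that $H$ has \emph{subexponential relative growth} in $G$.

For $H=G$ the growth rate exists by submultiplicativity, but this argument is not available for proper subgroups. For a free group with a free basis, existence was shown by Grigorchuk~\cite{Gri} and Cohen~\cite{Coh} for normal subgroups and by Olshanskii~\cite{Ols} for all subgroups. Schesler~\cite{Sch} proved it, for arbitrary finite generating sets, for subgroups of acylindrically hyperbolic groups that contain a generalized loxodromic element and for finitely generated subgroups of right-angled Artin groups. Groups hyperbolic relative to subgroups of subexponential growth are treated in~\cite{Sch2}. Existence for all subgroups of groups with the rapid decay property follows from a product set inequality of Sapir~\cite[Proposition~4.1]{Sap}. For recent work on the values of relative growth rates and their dependence on $X$ we refer to Ding and Yang~\cite{DY} and to Skenderi and Yehuda~\cite{SY}.

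In the other direction, Olshanskii~\cite[Remark~3.1]{Ols} observed that a cyclic subgroup of a solvable group may have no relative growth rate (see also~\cite{DO}). Such a subgroup is necessarily heavily distorted. Recall that a finitely generated subgroup $H\leq G$ is \emph{undistorted} if the restriction of $\abs{\cdot}_X$ to $H$ is bi-Lipschitz equivalent to a word length of $H$. The following question was raised in~\cite[Section~2]{Sch}.

\begin{question}[Schesler]\label{Q}
Can the relative growth rate of an undistorted subgroup of a finitely generated group fail to exist?
\end{question}

We will see that it can, and that this happens in a well-known group. Let
\[
\Gamma=\F_2[t,t^{-1},(1+t)^{-1}]\rtimes\Z^2,
\]
where the generators of $\Z^2$ act by multiplication with $t$ and $1+t$. This is the characteristic $2$ version of Baumslag's group~\cite{Bau}. It is finitely presented, metabelian, and linear over $\F_2(t)$, and hence so are its finite direct powers.

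\begin{theorem}\label{ThmA}
The group $G=\Gamma^{8}\times\Gamma^4$ has a finite generating set with respect to which the relative growth rate of the direct factor $H=\Gamma^8$ does not exist.
\end{theorem}

Thus existence can fail for a subgroup that is finitely presented, normal and a retract. No sequence of scales is built into the group or the generating set. The oscillation comes from the identity $(1+t)^{2^k}=1+t^{2^k}$, which produces exponentially many additional elements of $H$ at the radii $6\cdot 2^k$ and has no counterpart at the radii $18\cdot 2^k$. The same identity underlies Ledrappier's example in ergodic theory~\cite{Led} and the Hilbert--Kunz functions of Han and Monsky~\cite{HM}.

In view of Theorem~\ref{ThmA} one would like to know for which groups $H$ such a failure is possible.

\begin{definition}
A finitely generated group $H$ is \emph{robust} if, whenever $H$ is an undistorted subgroup of a finitely generated group $G$, its relative growth rate exists with respect to every finite generating set of $G$.
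\end{definition}

Our second result is a complete answer for linear groups over global fields, that is, over finite extensions of $\Q$ or $\F_p(t)$.

\begin{theorem}\label{ThmB}
Let $K$ be a global field. A finitely generated group $H\leq\GL_d(K)$ is robust if and only if every normal unipotent subgroup of $H$ has subexponential relative growth in $H$.

If this condition fails, then there is a finitely generated group $G$ with undistorted subgroups $H_1,H_2,\ldots$, all isomorphic to $H$, such that
\[
\inf_{k}\upp_X(H_k)>1\quad\text{and}\quad\lim_{k\to\infty}\low_X(H_k)=1
\]
for every finite generating set $X$ of $G$. If $H$ is solvable, then $G$ can be chosen to be solvable.
\end{theorem}

For example, $\SL_d(\Z)$ is robust, whereas $\Z^d\rtimes\SL_d(\Z)$ is not robust for $d\geq2$. For solvable groups we obtain the following.

\begin{corollary}\label{CorSolv}
A finitely generated virtually solvable linear group over a global field is robust if and only if it is virtually nilpotent.
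\end{corollary}

This applies to polycyclic groups, to solvable Baumslag--Solitar groups and, for a prime $p$, to the lamplighter group $(\Z/p)\wr\Z$. One might therefore expect that a solvable group of exponential growth is never robust. This is false, and the restriction to global fields in Theorem~\ref{ThmB} cannot be dropped.

\begin{theorem}\label{ThmC}
Let $K$ be a field and let $H\leq K\rtimes K^\times$ be finitely generated. If the image of $H$ in $K^\times$ contains two elements that are algebraically independent over the prime field, then $H$ is robust. In particular, for $d\geq 2$ and $p$ prime, the groups $(\Z/p)\wr\Z^d$ and $\Z\wr\Z^d$ and the free metabelian group of rank $d$ are robust.
\end{theorem}

Our existence proofs follow Olshanskii~\cite{Ols} and Schesler~\cite{Sch} in inserting short connecting elements between the factors of a product. For the existence part of Theorem~\ref{ThmB} we choose these elements by adapting known techniques of Abels, Margulis and Soifer~\cite{AMS} and of Quint~\cite{Qui}. The non-existence part uses an embedding theorem of Olshanskii and Osin~\cite{OO}. Theorem~\ref{ThmC} is not accessible by the ambiguity functions of~\cite{Sch} (see Remark~\ref{RemAmb}). For it we use random connecting elements and an entropy estimate along a valuation of higher rank.

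\subsection*{Outline of the paper}
Section~\ref{SecSuper} contains a general criterion for robustness. In Section~\ref{SecFrob} we prove Theorem~\ref{ThmA}. The two directions of Theorem~\ref{ThmB} are established in Sections~\ref{SecUnip} and~\ref{SecRed}. In Section~\ref{SecAff} we prove Theorem~\ref{ThmC} and state two questions that remain open.

\section{A criterion for robustness}\label{SecSuper}

Our existence results rest on the following observation.

\begin{lemma}\label{LemMono}
Let $\gamma\colon\N\to\N$ be non-decreasing, let $r\in\N$ and let $\lambda>0$. If $\gamma(kr)\geq\lambda^k$ for all $k\in\N$, then $\liminf_{n}\gamma(n)^{1/n}\geq\lambda^{1/r}$.
\end{lemma}

\begin{proof}
We have $\gamma(n)\geq\lambda^{\lfloor n/r\rfloor}$ for $n\geq r$.
\end{proof}

\begin{definition}
A finitely generated group $\Delta$ has \emph{large products} if there are a finite set $F\subseteq\Delta$ and a polynomial $P$ such that
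\[
\abs{A}\cdot\abs{A'}\leq P(n)\cdot\abs{AFA'}
\]
for every $n\in\N$, every set $A\subseteq\Delta$ of elements of word length at most $n$, and every finite set $A'\subseteq\Delta$.
\end{definition}

The next lemma is a variant of the criteria in~\cite[Section~2]{Sch}.

\begin{lemma}\label{LemCrit}
Let $H$ be a finitely generated group, let $H_0\leq H$ have finite index, and let $\pi\colon H_0\to\Delta$ be an epimorphism. If $\Delta$ has large products and $\ker\pi$ has subexponential relative growth in $H$, then $H$ is robust.
\end{lemma}

\begin{proof}
Let $H$ be undistorted in a group $G$ with finite generating set $X$. Put $A(n)=\pi(B^X_{H_0}(n))$ and $\gamma(n)=\abs{A(n)}$. Since $H_0$ is undistorted in $G$, there is $c\in\N$ such that for all $n$ the elements of $A(n)$ have length at most $cn$ in $\Delta$. We may assume that $F\subseteq A(c)$ and that every coset of $H_0$ in $H$ meets $B^X_H(c)$. Then
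\[
\gamma(n)\leq\beta^X_H(n)\leq[H:H_0]\cdot\gamma(n+c)\cdot\beta^X_{\ker\pi}(2n+2c).
\]
The last factor is subexponential because $H$ is undistorted. It therefore suffices to show that $\gamma(n)^{1/n}$ converges.

As $A(n)FA(n')\subseteq A(n+c+n')$, induction on $k$ gives
\[
\gamma(k(n+c))\geq\big(\gamma(n)/P(cn)\big)^k.
\]
By Lemma~\ref{LemMono} we have $\liminf_r\gamma(r)^{1/r}\geq(\gamma(n)/P(cn))^{1/(n+c)}$ for every $n$. Taking the limit superior over $n$ completes the proof.
\end{proof}

\section{Powers of Baumslag's group}\label{SecFrob}

In this section we prove Theorem~\ref{ThmA}. We put $s=1+t$, $R=\F_2[t^{\pm1},s^{\pm1}]$ and $Q=\langle t,s\rangle\leq R^\times$. Thus $Q\cong\Z^2$ and $\Gamma=R\rtimes Q$ with
\[
(f,u)(f',u')=(f+uf',uu').
\]
We call $f$ the \emph{$R$-part} and $u$ the \emph{$Q$-part} of $(f,u)$. Let $\mathcal P_m\subseteq\F_2[t]$ be the space of polynomials of degree less than $m$. The following lemma is the source of the oscillation.

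\begin{lemma}\label{LemFrob}
Let $z$ be a power of $2$.
\begin{enumerate}
\item[\rm 1)] We have $\alpha+t^z\alpha+s^z\alpha=0$ for every $\alpha\in R$.
\item[\rm 2)] The sum $\mathcal P_z+t^{3z}\mathcal P_z+s^{3z}\mathcal P_z$ is direct.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim holds since $s^z=1+t^z$. Suppose that $\alpha+t^{3z}\alpha'+s^{3z}\alpha''=0$ with $\alpha,\alpha',\alpha''\in\mathcal P_z$. Since $s^{3z}=1+t^z+t^{2z}+t^{3z}$, the terms with degree in $[z,2z)$ show that $\alpha''=0$. Then also $\alpha=\alpha'=0$.
\end{proof}

We number the coordinates of $G=\Gamma^{12}$ from $0$ to $11$, so that $H$ consists of the elements whose coordinates $8,\ldots,11$ are trivial. Our main generators come in six types. The coordinates $9,10,11$ will force a word that represents an element of $H$ to use the six types about equally often. The coordinates $0,\ldots,6$ ensure that only words that use them in essentially the right order contribute to the growth. For such words, coordinate $8$ imposes the linear equation of Lemma~\ref{LemFrob}, and coordinate $7$ records its solution.

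\subsection{The generating set}
Let $M=2^9$ and let $L$ be a large integer to be chosen later. We put
\[
u_1=u_3=u_5=t,\qquad u_2=t^3,\qquad u_4=s^4t^{-5},\qquad u_6=s^{-4}t^{-1},
\]
so that
\begin{equation}\label{EqU}
u_1u_2=t^4,\qquad u_1u_2u_3u_4=s^4,\qquad u_1u_2\cdots u_6=1.
\end{equation}
The $Q$-parts of the coordinates $9,10,11$ form a group $Q^3\cong\Z^6$. We write it additively and denote its basis, consisting of the three copies of $t$ and $s$, by $e_1,\ldots,e_6$. We set $e_0=e_6$.

\begin{definition}
Let $1\leq i\leq6$, let $f,f'\in\mathcal P_L$, and let $\alpha\in\mathcal P_M$, where $\alpha=0$ if $i$ is even. The \emph{positive letter of type $i$} with \emph{labels} $f,f'$ and \emph{test label} $\alpha$ is the element of $G$ with the following coordinates.
\begin{itemize}
\item Coordinate $i$ is $(f(t),t^L)$ and coordinate $i-1$ is $(f'(s^{-1}),s^{-L})$.
\item Coordinate $8$ is $(\alpha,u_i^M)$. If $i=1$, then coordinate $7$ is $(\alpha,t^M)$.
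\item The coordinates $9,10,11$ have trivial $R$-parts, and their $Q$-parts form the vector $e_i-e_{i-1}$.
\item All other coordinates are trivial.
\end{itemize}
Its inverse is the \emph{negative letter of type $i$} with the same labels. A \emph{slow letter} is either the identity or an element with a single non-trivial coordinate, which is one of $(1,1)$, $(0,t^{\pm1})$, $(0,s^{\pm1})$. We let $X$ be the set of all positive, negative and slow letters.
\end{definition}

The set $X$ is finite and symmetric. It generates $G$ because the $61$ slow letters do.

\begin{proposition}\label{PropLower}
If $n=6\cdot2^k$, then $\log_2\beta^X_H(n)\geq(2L+M/6)\,n$.
\end{proposition}

\begin{proof}
Put $c=n/6$ and $m=Mc$. Consider the words that consist of $c$ positive letters of type $1$, followed by $c$ positive letters of type $2$, and so on up to type $6$. Their coordinates $9,10,11$ are trivial. For odd $i$, the test labels of the letters of type $i$ are the consecutive blocks of coefficients of an arbitrary polynomial $\alpha_i\in\mathcal P_m$. By~\eqref{EqU}, coordinate $8$ equals
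\[
(\alpha_1+t^{4m}\alpha_3+s^{4m}\alpha_5,\,1).
\]
Since $4m$ is a power of $2$, the word represents an element of $H$ whenever $\alpha_1=\alpha_3=\alpha_5$. There are $2^{2Ln+m}$ such words, and we claim that they represent distinct elements.

Coordinate $7$ determines $\alpha_1$. For $1\leq j\leq5$, the $R$-part of coordinate $j$ is
\[
\varphi(t)+t^{cL}\varphi'(s^{-1}),
\]
where $\varphi\in\mathcal P_{cL}$ lists the labels $f$ of type $j$ and $\varphi'\in\mathcal P_{cL}$ lists the labels $f'$ of type $j+1$. Expanding it as a power series in $t$ and reducing modulo $t^{cL}$, we recover $\varphi$ and then $\varphi'$. Finally, coordinate $0$ determines the labels $f'$ of type $1$, and coordinate $6$ determines the labels $f$ of type $6$.
\end{proof}

\subsection{Skeletons}
Since $1\in X$, every element of $B^X_H(n)$ is represented by a word with exactly $n$ letters. The \emph{skeleton} of such a word is obtained by forgetting all labels and test labels, while keeping the types, the signs and the slow letters. There are $73^n\leq2^{7n}$ skeletons of length $n$. A skeleton is \emph{admissible} if it belongs to some word that represents an element of $H$. Note that the skeleton determines the $Q$-parts of all coordinates of all prefixes of the word.

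We attach two numbers to a skeleton $\sigma$ of length $n$. For $0\leq r\leq n$ and $1\leq i\leq6$, let $x_i(r)$ be the number of positive letters of type $i$ minus the number of negative letters of type $i$ among the first $r$ letters. We put $x_0=x_7=0$ and define
\[
d_j=\max_r(-x_j(r))+\max_r x_{j+1}(r)+\max_r\big(x_j(r)-x_{j+1}(r)\big),
\qquad d(\sigma)=\sum_{j=0}^6d_j.
\]
Next, the $R$-part of coordinate $8$ of a word with skeleton $\sigma$ is an affine function of its test labels. Let $T_\sigma$ be the linear part of this function and put
\[
\tau(\sigma)=\dim_{\F_2}\ker T_\sigma\leq Mn.
\]

Both numbers are unchanged if $\sigma$ is replaced by the skeleton of the inverse words. Indeed, this reverses and translates the path $r\mapsto(x_i(r))_i$, and the three linear forms in $d_j$ add up to zero. The map $T_\sigma$ is only multiplied by a unit of $R$.

\begin{lemma}\label{LemCount}
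The words with a given skeleton $\sigma$ of length $n\geq1$ represent at most $2^{Ld(\sigma)+\tau(\sigma)+28n}$ elements of $H$.
\end{lemma}

\begin{proof}
Let $0\leq j\leq6$. After $r$ letters, the $Q$-part of coordinate $j$ is $t^{p}s^{-q}$, where $(p,q)$ is at $\ell^1$-distance at most $n$ from $L\cdot(x_j(r),x_{j+1}(r))$. Each letter adds to the $R$-part a sum of monomials $t^ps^{-q}$ for which $(p,q)$ lies on the segment between the exponent pairs before and after that letter. All these monomials therefore satisfy $-p\leq D_1$, $q\leq D_2$ and $p-q\leq D_3$, where
\[
D_1=L\max(-x_j)+n,\quad D_2=L\max x_{j+1}+n,\quad D_3=L\max(x_j-x_{j+1})+n.
\]
After multiplication with $t^{D_1}s^{D_2}$ they become polynomials of degree at most $D_1+D_2+D_3=Ld_j+3n$. Hence coordinate $j$ takes at most $2^{Ld_j+4n}$ values.

At most $2^{\tau(\sigma)}$ choices of test labels make coordinate $8$ trivial, and the test labels determine coordinate $7$. The lemma follows by multiplying these bounds.
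\end{proof}

Let $\nu$ be the number of slow letters of $\sigma$, and let $n_i^+$ and $n_i^-$ be the numbers of positive and negative letters of type $i$, with $n_0^\pm=n_7^\pm=0$. For $0\leq j\leq 6$ the number
\[
\delta_j=n_j^++n_{j+1}^--\max(x_j-x_{j+1})
\]
is non-negative. We have
\[
d(\sigma)=\sum_{j=0}^6\max(x_j-x_{j+1})+\sum_{i=1}^6(\max x_i-\min x_i)
\]
and $\max x_i-\min x_i\leq\max(n_i^+,n_i^-)$. Since $\sum_i(n_i^++n_i^-)=n-\nu$, it follows that
\begin{equation}\label{EqDefect}
2n-d(\sigma)\ \geq\ 2\nu+\sum_{i=1}^6\min(n_i^+,n_i^-)+\sum_{j=0}^6\delta_j\ \geq\ 0.
\end{equation}

The main step is to show that, at suitable radii, the numbers $d(\sigma)$ and $\tau(\sigma)$ cannot both be large.

\begin{proposition}\label{PropRigid}
There is a constant $\varepsilon>0$, independent of $L$, with the following property. If $n=18\cdot2^k\geq1/\varepsilon$ and $\sigma$ is an admissible skeleton of length $n$ with $d(\sigma)\geq(2-\varepsilon)n$, then $\tau(\sigma)\leq Mn/12$.
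\end{proposition}

\begin{proof}
Put $c=n/6$, $m=Mc$ and $E=\varepsilon n\geq 1$. All constants implied by $O(\cdot)$ are absolute, and $\varepsilon$ is taken small in terms of them. By~\eqref{EqDefect}, the numbers $\nu$, $\min(n_i^+,n_i^-)$ and $\delta_j$ are at most $E$.

\smallskip
\emph{Step 1: the types occur about equally often.}
Since $\sigma$ is admissible, the vector $\sum_ix_i(n)(e_i-e_{i-1})$ is cancelled by slow letters. Hence $\abs{x_i(n)-x_{i+1}(n)}\leq\nu$ for $1\leq i\leq5$. On the other hand,
\[
\sum_{i=1}^6\abs{x_i(n)}=n-\nu-2\sum_{i=1}^6\min(n_i^+,n_i^-)=n+O(E).
\]
Thus the six numbers $x_i(n)$ have the same sign and absolute value $c+O(E)$. After passing to inverse words if necessary, they are positive. Then $n_i^+=c+O(E)$ and $n_i^-\leq E$ for $1\leq i\leq 6$.

\smallskip
\emph{Step 2: the types occur almost in order.}
For $1\leq j\leq5$ let $r_j$ be a time at which $x_j-x_{j+1}$ is maximal. Suppose that $a$ positive letters of type $j$ occur after time $r_j$, and that $b$ positive letters of type $j+1$ occur up to time $r_j$. Then
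\[
x_j(r_j)-x_{j+1}(r_j)\leq n_j^+-a-b+n_{j+1}^-,
\]
so that $a+b\leq\delta_j\leq E$. Put $r_0=0$ and $r_6=n$. It follows that, for $1\leq j\leq 6$, all but at most $2E$ of the positive letters of type $j$ occur at times in $(r_{j-1},r_j]$. In particular $r_0<r_1<\dots<r_6$.

We call the positive letters of type $j$ at times in $(r_{j-1},r_j]$ \emph{regular}. All but $O(E)$ letters of $\sigma$ are regular.

\smallskip
\emph{Step 3: the image of $T_\sigma$.}
Put $g_1=1$, $g_3=t^{4m}$ and $g_5=s^{4m}$, and let $j\in\{1,3,5\}$. For $r_{j-1}\leq r\leq r_j$ we write the $Q$-part of coordinate $8$ after $r$ letters as
\[
g_j\,t^{p(r)}s^{q(r)}.
\]
At these times $x_i(r)=c+O(E)$ for $1\leq i<j$ and $x_i(r)=O(E)$ for $i>j$. Moreover $x_j(r_{j-1})=O(E)$ and $x_j(r_j)=c+O(E)$. By~\eqref{EqU} there is a positive integer $D=O(ME)$, which we choose independently of $j$, such that
\[
\abs{q(r)}\leq D,\qquad p(r_{j-1})\leq D,\qquad p(r_j)\geq m-D.
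\]
For each integer $p$ with $D\leq p<m-D$ choose a time $r\in(r_{j-1},r_j]$ with $p(r-1)\leq p<p(r)$. A single letter changes the exponent of $t$ by at most $5M$. Hence, for all but $O(ME)$ of these integers $p$, the $r$-th letter is regular. In that case $p(r)=p(r-1)+M$. Giving the $r$-th letter the test label $t^{p-p(r-1)}$ and all other letters the test label $0$, we see that $g_jt^ps^{q(r-1)}$ lies in the image of $T_\sigma$.

The elements obtained in this way have distinct $t$-adic valuations. They therefore span a subspace $W_j$ of the image of $T_\sigma$ with
\[
\dim W_j\geq m-O(ME)\qquad\text{and}\qquad W_j\subseteq s^{-D}g_j\mathcal P_{m+2D}.
\]

\smallskip
\emph{Step 4: conclusion.}
We have $4m=3z$, where $z=2^{k+2}M$ is a power of $2$. Since $D=O(\varepsilon m)$, we have $m+2D\leq 4m/3=z$ for small $\varepsilon$. By Lemma~\ref{LemFrob} the sum $W_1+W_3+W_5$ is direct, so $T_\sigma$ has rank at least $3m-O(ME)$. The dimension of its domain is $M$ times the number of letters of odd type, which gives $3m+O(ME)$ by Step~1. Hence $\tau(\sigma)=O(\varepsilon Mn)$, and this is at most $Mn/12$ for small $\varepsilon$.
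\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmA}]
Let $\varepsilon$ be as in Proposition~\ref{PropRigid} and fix $L\geq M/\varepsilon$. Let $n=18\cdot2^k\geq1/\varepsilon$. We claim that every admissible skeleton $\sigma$ of length $n$ satisfies
\[
Ld(\sigma)+\tau(\sigma)\leq(2L+M/12)\,n.
\]
If $d(\sigma)<(2-\varepsilon)n$, this follows from $\tau(\sigma)\leq Mn\leq\varepsilon Ln$. Otherwise it follows from~\eqref{EqDefect} and Proposition~\ref{PropRigid}. Summing the bound of Lemma~\ref{LemCount} over at most $2^{7n}$ skeletons, and using $M/12>35$ and Proposition~\ref{PropLower}, we obtain
\[
\log_2\low_X(H)\leq2L+\frac M{12}+35<2L+\frac M6\leq\log_2\upp_X(H).\qedhere
\]
\end{proof}

\section{Normal unipotent subgroups}\label{SecUnip}

We now turn to the non-existence part of Theorem~\ref{ThmB}. A \emph{length function} on a group is a function $\ell$ with values in $\N\cup\{0\}$ that vanishes exactly at the identity and satisfies $\ell(g^{-1})=\ell(g)$ and $\ell(gh)\leq\ell(g)+\ell(h)$.

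\begin{theorem}[{Olshanskii--Osin~\cite[Theorem~1.1 and Corollary~1.2]{OO}}]\label{ThmOO}
Let $\ell$ be a length function on a group $\Lambda$. Suppose that there is $a>0$ with $\abs{\{g:\ell(g)\leq n\}}\leq a^n$ for all $n\in\N$. Then $\Lambda$ embeds into a finitely generated group $G$ in such a way that the word length of $G$ is bi-Lipschitz equivalent to $\ell$ on $\Lambda$. If $\Lambda$ is solvable, then $G$ can be chosen to be solvable.
\end{theorem}

Let $K$ be a global field and let $H\leq\GL_d(K)$ have a finite symmetric generating set $Y$. There is a finite non-empty set $S$ of places of $K$, containing the archimedean ones, such that $H\leq\GL_d(\mathcal O_S)$. The ring $\mathcal O_S$ of $S$-integers is discrete in $\prod_{v\in S}K_v$. Comparing volumes, we see that the number of $x\in\mathcal O_S$ with $\abs{x}_v\leq T$ for all $v\in S$ is bounded by a polynomial in $T$.

\begin{lemma}\label{LemUnip}
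Let $U\leq H$ be unipotent. There is a constant $C$ such that, for all integers $N\geq2$ and all $r\geq1$, at most $(Ne^r)^C$ elements are products of $N$ elements of $B^Y_U(r)$.
\end{lemma}

\begin{proof}
Choose $C_0$ such that $\norm{h}_v\leq e^{C_0\abs{h}_Y}$ for all $h\in H$ and $v\in S$, where $\norm{\cdot}_v$ is an operator norm. By Kolchin's theorem, every product of $d$ matrices of the form $u-1$ with $u\in U$ vanishes. Thus, for $u_1,\ldots,u_N\in B^Y_U(r)$, the expansion of $\prod_i(1+(u_i-1))$ has at most $(N+1)^d$ non-zero terms. Each of them has norm at most $(2e^{C_0r})^d$ at every $v\in S$. The lemma follows by counting the possible matrix entries.
\end{proof}

\begin{proposition}\label{PropNeg}
Suppose that $H$ has a normal unipotent subgroup $U$ with $\upp_Y(U)>1$. Then there are groups $G$ and $H_1,H_2,\ldots\leq G$ as in Theorem~\ref{ThmB}. In particular, $H$ is not robust.
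\end{proposition}

\begin{proof}
Choose $\theta>0$ and integers $2\leq n_1<n_2<\cdots$ such that $n_{j+1}>n_j^2$ and such that $A_j=B^Y_U(n_j)$ has at least $e^{\theta n_j}$ elements. Let $k\in\N$. We give the elements of $Y$ the weight $k$ and, for every $j$ with $n_j\geq k$, we give the elements of $A_j$ the weight $n_j$. Let $\ell_k(h)$ be the least total weight of an expression of $h\in H$ as a product of these weighted elements. Then $\ell_k$ is a length function with
\begin{equation}\label{EqEll}
\max(k,\abs{h}_Y)\leq\ell_k(h)\leq k\abs{h}_Y\quad\text{for all }h\neq1.
\end{equation}
Let $\beta_k(n)$ be the number of $h\in H$ with $\ell_k(h)\leq n$. Since $\beta_k(n_j)\geq\abs{A_j}$ for large $j$, we have
\begin{equation}\label{EqUp}
\limsup_{n\to\infty}\tfrac1n\log\beta_k(n)\geq\theta.
\end{equation}

Now let $N=n_j^2$ and suppose that $\ell_k(h)\leq N$. As $N<n_{j+1}$, the element $h$ is a product of at most $N/k$ elements of $Y$ and at most $N$ elements of $A_j$, in some order. Moving the elements of $Y$ to the right and using that $U$ is normal, we obtain $h=ug$, where $\abs{g}_Y\leq N/k$ and $u$ is a product of $N$ elements of $B^Y_U(2N/k+\sqrt N)$. By Lemma~\ref{LemUnip},
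\[
\beta_k(N)\leq(\abs{Y}+1)^{N/k}\big(Ne^{2N/k+\sqrt N}\big)^C.
\]
Hence there is a constant $C'$, independent of $k$, such that
\begin{equation}\label{EqLow}
\liminf_{n\to\infty}\tfrac1n\log\beta_k(n)\leq C'/k.
\end{equation}

Let $\Lambda=\bigoplus_{k\in\N}H_k$ be the restricted direct product of copies $H_k$ of $H$, with the length function $\ell((h_k)_k)=\sum_k\ell_k(h_k)$. Choose $b>0$ with $\sum_{h\neq1}e^{-b\abs{h}_Y}\leq1$. By~\eqref{EqEll},
\[
\sum_{g\in\Lambda}e^{-2b\ell(g)}=\prod_{k}\Big(1+\sum_{h\neq1}e^{-2b\ell_k(h)}\Big)\leq\prod_k(1+e^{-bk})<\infty.
\]
Thus Theorem~\ref{ThmOO} applies and gives a finitely generated group $G\geq\Lambda$, which is solvable if $H$ is. By~\eqref{EqEll} each $H_k$ is undistorted in $G$. For every finite generating set $X$ of $G$ there is $c\geq1$ with $c^{-1}\ell\leq\abs{\cdot}_X\leq c\,\ell$ on all of $\Lambda$. Now~\eqref{EqUp} and~\eqref{EqLow} give
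\[
\log\upp_X(H_k)\geq\theta/c\qquad\text{and}\qquad 0\leq\log\low_X(H_k)\leq cC'/k.\qedhere
\]
\end{proof}

\section{The reductive case}\label{SecRed}

The remaining direction of Theorem~\ref{ThmB} will follow from Lemma~\ref{LemCrit} and the next proposition. It is an $S$-adic version of the generic product of Quint~\cite{Qui}, and the finite set of connecting elements is chosen in the spirit of~\cite{AMS}. We give a direct proof that works in every characteristic.

\begin{proposition}\label{PropRed}
Let $\mathbf L$ be a connected reductive group over a global field $K$. Every finitely generated Zariski dense subgroup $\Delta\leq\mathbf L(K)$ has large products.
\end{proposition}

\begin{proof}
After a finite extension of $K$ we may assume that $\mathbf L\leq\GL_m$ is split. Let $\mathbf B=\mathbf T\mathbf N$ be a Borel subgroup, with split maximal torus $\mathbf T$ and unipotent radical $\mathbf N$. Let $V$ be an absolutely irreducible representation of $\mathbf L$ over $K$ whose highest weight $\chi$ is regular. Let $w$ be a highest weight vector, and let $w^*$ be the linear form with $w^*(w)=1$ that vanishes on the other weight spaces.

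Choose $S$ as in Section~\ref{SecUnip} with $\Delta\leq\GL_m(\mathcal O_S)$. Write $\mathbf L_S=\prod_{v\in S}\mathbf L(K_v)$, and similarly for subgroups of $\mathbf L$. Then $\Delta$ is discrete in $\mathbf L_S$. By the Iwasawa decomposition there is a compact set $\Omega$ with $\mathbf L_S=\Omega\mathbf B_S=\mathbf B_S\Omega$. We fix a norm $\norm{\cdot}_v$ on each $V_v=V\otimes K_v$ and use the same symbol for the induced norms of operators and linear forms. Below, $C$ denotes constants that depend only on these choices and on the word length of $\Delta$.

\smallskip
\emph{Step 1: the connecting elements.}
We claim that there are a finite set $F\subseteq\Delta$ and $c>0$ with the following property. For all families of operators $M_v\in\End(V_v)$ and vectors $y_v\in V_v$, where $v\in S$, some $f\in F$ satisfies
\begin{equation}\label{EqGen}
\norm{M_vfy_v}_v\geq c\,\norm{M_v}_v\norm{y_v}_v\quad\text{for all }v\in S.
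\end{equation}
We may assume that all $M_v$ and $y_v$ are non-zero. By absolute irreducibility, the set $\{f\in\Delta:M_vfy_v=0\}$ is not Zariski dense in $\mathbf L$. Here we use that the density of a set of $K$-points is not affected by extending the field. Since $\mathbf L$ is connected, these finitely many sets do not cover $\Delta$. Hence~\eqref{EqGen} holds for some $f\in\Delta$ and $c>0$ on a neighbourhood of the given point of $\prod_v\mathbb P(\End V_v)\times\mathbb P(V_v)$. The claim follows from the compactness of this space.

\smallskip
\emph{Step 2: locating the first factor.}
Given $a,b\in\Delta$, we apply Step~1 with $M_v=a$ and $y_v=bw$ to obtain $f=f_{a,b}\in F$. Since $F$ is finite, the element $g=afb$ satisfies
\begin{equation}\label{EqAlign}
\norm{a}_v\,\norm{a^{-1}gw}_v\leq C\norm{gw}_v\quad\text{for all }v\in S.
\end{equation}
The element $b$ is determined by $a$, $f$ and $g$. It therefore suffices to show that, for fixed $g$, the number of $a\in\Delta$ of length at most $n$ that satisfy~\eqref{EqAlign} is bounded by a polynomial in $n$ that does not depend on $g$.

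Choose $\kappa\in\Omega$ with $g\in\kappa\mathbf B_S$. At each place $gw$ is a non-zero multiple of $\kappa w$, so~\eqref{EqAlign} gives $\norm{a}_v\norm{a^{-1}\kappa w}_v\leq C$. Write
\[
a=\kappa zu\kappa'\quad\text{with }z\in\mathbf T_S,\ u\in\mathbf N_S,\ \kappa'\in\Omega.
\]
Then $a^{-1}\kappa w=\chi(z)^{-1}\kappa'^{-1}w$, and hence $\norm{zu}_v\leq C\abs{\chi(z)}_v$. Since $w^*\circ zu=\chi(z)\,(w^*\circ u)$, we deduce that
\[
\norm{w^*\circ u}_v\leq C\quad\text{for all }v\in S.
\]
As $\chi$ is regular, the stabilizer of the line through $w^*$ is the opposite Borel subgroup. So the orbit map $\mathbf N\to V^*$, $u\mapsto w^*\circ u$, is injective on geometric points. Orbits of unipotent groups in affine varieties are closed~\cite[Proposition~4.10]{Bor}. The orbit map is thus the quotient by a finite group scheme followed by a closed immersion, and hence is a finite morphism. The matrix entries of $u$ therefore satisfy fixed monic equations whose coefficients are polynomials in $w^*\circ u$, and so $u$ lies in a fixed compact set. We conclude that
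\[
a\in\kappa z\Omega'
\]
for a compact set $\Omega'\subseteq\mathbf L_S$ that is independent of $a$ and $g$.

\smallskip
\emph{Step 3: counting.}
If $a$ has length at most $n$, where $n\geq1$, then the matrix entries of $z^{\pm1}$ have absolute value at most $e^{Cn}$ at each place in $S$. Hence $\big\lvert\log\abs{\psi(z)}_v\big\rvert\leq Cn$ for every $\psi$ in a fixed basis of the character group of $\mathbf T$. Therefore $z$ lies in one of at most $(Cn)^{\abs{S}\dim\mathbf T}$ translates of a fixed compact set $T_0\subseteq\mathbf T_S$. Since $\Delta$ is discrete, every left translate of $T_0\Omega'$ contains at most
\[
\abs{\Delta\cap(T_0\Omega')^{-1}T_0\Omega'}<\infty
\]
elements of $\Delta$. This gives the required polynomial bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmB}]
By Proposition~\ref{PropNeg} it remains to show that $H$ is robust if all its normal unipotent subgroups have subexponential relative growth. Let $\mathbf G$ be the identity component of the Zariski closure of $H$ over an algebraic closure of $K$, and let $\mathbf U$ be its unipotent radical. After a finite extension of $K$, the reductive group $\mathbf L=\mathbf G/\mathbf U$ and the projection $\pi\colon\mathbf G\to\mathbf L$ are defined over $K$.

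The subgroup $H_0=H\cap\mathbf G$ has finite index in $H$, and $\pi(H_0)$ has large products by Proposition~\ref{PropRed}. The kernel $H\cap\mathbf U$ is a normal unipotent subgroup of $H$. Hence Lemma~\ref{LemCrit} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CorSolv}]
A virtually nilpotent group has polynomial growth and so satisfies the condition of Theorem~\ref{ThmB}. If $H$ is virtually solvable but not virtually nilpotent, it has exponential growth by the theorem of Milnor and Wolf~\cite{Mil,Wol}. In the notation of the previous proof, $\mathbf L$ is a torus. Thus the quotient of $H$ by $U=H\cap\mathbf U$ is virtually abelian, and $\beta^Y_H(n)\leq P(n)\,\beta^Y_U(2n)$ for some polynomial $P$. Therefore $\upp_Y(U)>1$ and $H$ is not robust.
\end{proof}

\section{Affine groups}\label{SecAff}

In this section we prove Theorem~\ref{ThmC}. We first explain why it needs a different method.

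\begin{remark}\label{RemAmb}
Let $H$ be an amenable group with finite generating set $Y$, and let $A=B^Y_H(n)$. For every non-empty finite set $F\subseteq H$ there are F\o lner sets $A'$ for which $\abs{AFA'}/\abs{A'}$ is arbitrarily close to $1$. Hence an amenable group of exponential growth never has large products. For the same reason it has no subexponential ambiguity function in the sense of~\cite{Sch}.
\end{remark}

We write $\Ent(Z)$ for the Shannon entropy of a random variable with finitely many values, and $\Ent(Z\mid Z')$ for conditional entropy. The next lemma bounds the entropy that is lost when independent digits are added.

\begin{lemma}\label{LemDigit}
For all $J,q\in\N$ and $\varepsilon\in(0,1)$ there is a constant $C_1$ such that any $J$ independent random variables $D_1,\ldots,D_J$ with values in an abelian group of order $q$ satisfy
\[
\Ent\Big(\sum_rD_r\Big)\geq(1-\varepsilon)\sum_r\Ent(D_r)-C_1\sum_{r<l}\Ent(D_r)\Ent(D_l).
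\]
\end{lemma}

\begin{proof}
Let $\delta>0$ be small, and suppose first that $\Ent(D_r)\leq\delta$ for all $r$. After translating, $0$ is a most likely value of each $D_r$. Put $p_r=\mathbb P(D_r\neq0)$ and $p=\sum_rp_r$. We may assume that $p>0$. Since $p_r\leq-\log(1-p_r)\leq\Ent(D_r)$, we have $p\leq J\delta$. By concavity,
\[
\sum_r\Ent(D_r)\leq\sum_rp_r\log(eq/p_r)\leq p\log(eqJ/p).
\]
The probability that $\sum_rD_r\neq0$ lies between $p(1-p)$ and $p$. Hence
\[
\Ent\Big(\sum_rD_r\Big)\geq p(1-p)\log(1/p).
\]
If $\delta$ is small in terms of $J$, $q$ and $\varepsilon$, this is at least $(1-\varepsilon)\sum_r\Ent(D_r)$.

If instead $\Ent(D_r)>\delta$ for some $r$, then
\[
\Ent\Big(\sum_lD_l\Big)\geq\Ent(D_r)\geq\sum_l\Ent(D_l)-\delta^{-1}\sum_{l\neq r}\Ent(D_r)\Ent(D_l).
\]
So we can take $C_1=1/\delta$.
\end{proof}

Let $v$ be a valuation on a field $K$, with values in an ordered abelian group and with finite residue field of order $q$. For $\gamma\in v(K^\times)$ put
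\[
I_\gamma=\{z\in K:v(z)\geq\gamma\}\quad\text{and}\quad I_\gamma^+=\{z\in K:v(z)>\gamma\},
\]
so that $I_\gamma/I_\gamma^+$ has order $q$. For a random variable $Z$ with finitely many values in $K$ we define
\[
e_\gamma(Z)=\Ent\big(Z\bmod I_\gamma^+\ \big\vert\ Z\bmod I_\gamma\big).
\]
This vanishes unless $\gamma=v(z-z')$ for two distinct values $z,z'$ of $Z$. By the chain rule and the definition,
\begin{equation}\label{EqProfile}
\Ent(Z)=\sum_\gamma e_\gamma(Z)\qquad\text{and}\qquad e_\gamma(\lambda Z)=e_{\gamma-v(\lambda)}(Z)\ \text{ for }\lambda\in K^\times.
\end{equation}

\begin{lemma}\label{LemSum}
Let $Z_1,\ldots,Z_k$ be independent random variables with finitely many values in $K$. Suppose that for each $\gamma$ there are at most $J$ indices $r$ with $e_\gamma(Z_r)\neq0$. Then, with $\varepsilon$ and $C_1$ as in Lemma~\ref{LemDigit},
\[
\Ent\Big(\sum_rZ_r\Big)\geq(1-\varepsilon)\sum_r\Ent(Z_r)-C_1\sum_{r<l}\sum_\gamma e_\gamma(Z_r)e_\gamma(Z_l).
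\]
\end{lemma}

\begin{proof}
Put $Z=\sum_rZ_r$ and fix $\gamma$. Since conditioning does not increase entropy,
\[
e_\gamma(Z)\geq\Ent\big(Z\bmod I_\gamma^+\ \big\vert\ (Z_r\bmod I_\gamma)_{r}\big).
\]
Given the classes $Z_r\bmod I_\gamma$, the variables $Z_r\bmod I_\gamma^+$ are independent and each lies in a coset of $I_\gamma/I_\gamma^+$. At most $J$ of them are non-constant, so Lemma~\ref{LemDigit} applies. The conditional entropy of the $r$-th variable is a function of $Z_r\bmod I_\gamma$ alone and has mean $e_\gamma(Z_r)$. These functions are independent, so taking expectations gives
\[
e_\gamma(Z)\geq(1-\varepsilon)\sum_re_\gamma(Z_r)-C_1\sum_{r<l}e_\gamma(Z_r)e_\gamma(Z_l).
\]
It remains to sum over $\gamma$.
\end{proof}

In our application each $Z_r$ has entropy $O(n)$, so a pair of indices contributes $O(n^2)$ to the error term in total over all relative shifts of $\gamma$. Two algebraically independent elements provide about $n^2$ different shifts, and this makes the average error bounded.

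\begin{proof}[Proof of Theorem~\ref{ThmC}]
Let $H$ be undistorted in a group $G$ with finite generating set $X$. We may assume that $K$ is finitely generated over its prime field $K_0$. Let $\tilde x,\tilde y\in H$ have algebraically independent images $x,y\in K^\times$, and extend these to a transcendence basis $x,y,z_1,\ldots,z_b$ of $K$.

\smallskip
\emph{Step 1: the valuation.}
On $K_0(x,y,z_1,\ldots,z_b)$ consider the valuation that assigns to a non-zero polynomial the lexicographically least exponent vector of its monomials. If $K_0=\Q$, we append the $2$-adic valuation of the corresponding coefficient as a last entry. This valuation has a finite residue field. Let $v$ be an extension of it to $K$. Then $v$ takes values in a lexicographically ordered rational vector space, its residue field has finite order $q$, and
\[
v(x^iy^j)=(i,j,0,\ldots,0).
\]
The first entry $v_1$ of $v$ is a positive multiple of the valuation at a place of $K$, regarded as a function field of one variable over $K_0(y,z_1,\ldots,z_b)$.

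Since $H$ is undistorted, there is an effective divisor $\mathfrak d$ of this function field such that, for all $(\alpha,u)\in B^X_H(n)$, the pole divisor of $\alpha$ is at most $n\mathfrak d$. Principal divisors have degree zero. Hence there is $C\in\N$ such that
\begin{equation}\label{EqWindow}
\abs{v_1(\alpha-\alpha')}\leq Cn\quad\text{for all }(\alpha,u),(\alpha',u')\in B^X_H(n)\text{ with }\alpha\neq\alpha'.
\end{equation}
We enlarge $C$ so that $\log\beta^X_H(n)\leq Cn$ for all $n$ and $2\abs{\tilde x}_X+\abs{\tilde y}_X\leq C$.

\smallskip
\emph{Step 2: the products.}
Fix $\varepsilon\in(0,1)$ and $n\in\N$, and put $m=\lceil\varepsilon n\rceil$. The image of $H$ in $K^\times$ is finitely generated abelian and $H$ is undistorted, so the image of $B^X_H(n)$ in $K^\times$ has polynomial size. We can therefore choose $u\in K^\times$ such that the set $A=\{\alpha:(\alpha,u)\in B^X_H(n)\}$ is non-empty and $h=\log\abs{A}$ satisfies
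\begin{equation}\label{Eqh}
\log\beta^X_H(n)-O(\log (n+1))\leq h\leq Cn.
\end{equation}
Let $\eta=1$ if $v_1(u)\geq0$ and $\eta=-1$ otherwise. As connecting elements we use
\[
F=\{\tilde x^{\eta i}\tilde y^{j}: m\leq i<2m,\ 0\leq j<m\}\subseteq B^X_H(Cm).
\]
Let $k\in\N$, let $f_1,\ldots,f_k\in F$, and let $\alpha_1,\ldots,\alpha_k$ be independent and uniformly distributed in $A$. The product
\[
(\alpha_1,u)f_1(\alpha_2,u)f_2\cdots(\alpha_k,u)f_k
\]
lies in $B^X_H(k(n+Cm))$. Up to a summand that does not depend on the $\alpha_r$, its component in $K$ is $\sum_rZ_r$. Here $Z_r=\lambda_r\alpha_r$ and $\lambda_r=\prod_{l<r}u\bar f_l$, where $\bar f_l$ is the image of $f_l$ in $K^\times$. Thus
\begin{equation}\label{EqBall}
\log\beta^X_H(k(n+Cm))\geq\Ent\Big(\sum_rZ_r\Big).
\end{equation}

By the choice of $\eta$, the sequence $v_1(\lambda_r)$ is monotone with steps of size at least $m$. By~\eqref{EqWindow}, the number $e_\gamma(Z_r)$ vanishes unless the first entry of $\gamma$ is within $Cn$ of $v_1(\lambda_r)$. Hence, for each $\gamma$, the indices $r$ with $e_\gamma(Z_r)\neq0$ lie in a set of $J=\lceil2C/\varepsilon\rceil+1$ consecutive integers. Lemma~\ref{LemSum} and~\eqref{EqProfile} give
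\[
\Ent\Big(\sum_rZ_r\Big)\geq(1-\varepsilon)kh-C_1\sum_{r<l<r+J}\ \sum_\gamma e_\gamma(\alpha_1)\,e_{\gamma+v(\lambda_r)-v(\lambda_l)}(\alpha_1).
\]

\smallskip
\emph{Step 3: choosing the connecting elements.}
Now let $f_1,\ldots,f_k$ be independent and uniformly distributed in $F$. The $m^2$ values $v(\bar f)$ with $f\in F$ are distinct. So for $r<l$ the difference $v(\lambda_r)-v(\lambda_l)$ takes each value with probability at most $m^{-2}$. Since $\sum_\gamma e_\gamma(\alpha_1)=h$, each inner sum above has expectation at most $h^2/m^2\leq C^2/\varepsilon^2$. There is therefore a choice of $f_1,\ldots,f_k$ with
\[
\Ent\Big(\sum_rZ_r\Big)\geq k\big((1-\varepsilon)h-C_2\big),
\]
where $C_2=C_1JC^2/\varepsilon^2$ depends neither on $n$ nor on $k$. By~\eqref{EqBall} and Lemma~\ref{LemMono},
\[
(n+Cm)\log\low_X(H)\geq(1-\varepsilon)h-C_2.
\]
Dividing by $n$, using~\eqref{Eqh} and taking the limit superior over $n$, we obtain
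\[
(1+C\varepsilon)\log\low_X(H)\geq(1-\varepsilon)\log\upp_X(H).
\]
Since $\varepsilon$ was arbitrary, $H$ is robust.

\smallskip
Finally, $(\Z/p)\wr\Z^d$ and $\Z^r\wr\Z^d$ embed into the affine groups of the fields $\F_p(x_1,\ldots,x_d)$ and $\Q(x_1,\ldots,x_d,y_1,\ldots,y_r)$, respectively, with $\Z^d$ acting through $x_1,\ldots,x_d$. By the Magnus embedding~\cite{Mag}, the free metabelian group of rank $d$ is a subgroup of $\Z^d\wr\Z^d$ that maps onto $\Z^d$. This proves the last claim of the theorem.
\end{proof}

Our results leave two natural cases open. The ambient group in Theorem~\ref{ThmA} is linear in positive characteristic, and we do not know whether this is essential.

\begin{question}
Let $G$ be a polycyclic group or $\SL_d(\Z)$. Does the relative growth rate of every undistorted subgroup of $G$ exist with respect to every finite generating set?
\end{question}

Over general fields, Theorems~\ref{ThmB} and~\ref{ThmC} do not amount to a classification. Baumslag's original torsion-free group is covered by neither of them.

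\begin{question}
Which finitely generated linear groups over arbitrary fields are robust? In particular, is $\Z[t,t^{-1},(1+t)^{-1}]\rtimes\Z^2$ robust?
\end{question}

\end{document}
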